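\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}
\newtheorem*{DL}{Double leaves theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\capm}{\mathrm{cap}}
\newcommand{\cupm}{\mathrm{cup}}
\newcommand{\ua}{{\underline{a}}}
\newcommand{\ub}{{\underline{b}}}
\newcommand{\uc}{{\underline{c}}}
\newcommand{\uu}{{\underline{u}}}
\newcommand{\uv}{{\underline{v}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uz}{{\underline{z}}}

\title[Rouquier complexes by bending strands]{Rouquier complexes by bending strands:\\ short proofs of path monotonicity,\\ Rouquier's formula and the braid relations}
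\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maltoni proved that the differential on morphisms between Rouquier complexes is triangular for the path dominance preorder on double leaves. From this he deduced the braid relations and Rouquier's formula in the diagrammatic Hecke category. We give short proofs of all these results, in the same generality, from the double leaves basis and the self-duality of $B_s$. Triangularity follows by cutting a diagram at one position and counting generators. The applications follow, independently, from one induction on length. Neither argument uses the localized category.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The theorems}
Let $(W,S)$ be a Coxeter system with Bruhat order $\le$. Let $\cH$ be the Elias--Williamson category \cite{EW} of a balanced, Demazure surjective realization $\mathfrak h$ over an integral domain $\Bbbk$, and let $R=\operatorname{Sym}(\mathfrak h^*)$. This is the setting of \cite{Ma1}; see \cite{EW2} for the conditions under which $\cH$ is well defined. The hypotheses on $\mathfrak h$ enter only through the facts recalled in Section~\ref{sec:background}.

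For a word $\ux=s_1\cdots s_n$ in $S$, write $x$ for its product in $W$ and put $B_\ux=B_{s_1}\cdots B_{s_n}$. Juxtaposition of objects denotes the tensor product. Consider the complexes
\[
F_s=\bigl(B_s\xrightarrow{\ \varepsilon\ }\one(1)\bigr),\qquad
E_s=\bigl(\one(-1)\xrightarrow{\ \eta\ }B_s\bigr),
\]
where $B_s$ is in cohomological degree $0$ and $\varepsilon,\eta$ are the dots. Put $F_\ux=F_{s_1}\cdots F_{s_n}$ and $E_\ux=E_{s_1}\cdots E_{s_n}$. More generally, the \emph{Rouquier complex} $F_\omega$ of a braid word $\omega=\sigma_{s_1}^{\pm1}\cdots\sigma_{s_n}^{\pm1}$ has a factor $F_s$ for each letter $\sigma_s$ and a factor $E_s$ for each letter $\sigma_s^{-1}$.

Up to shifts, $F_\omega$ has one summand $B_\ux$ for each way of deleting letters from $s_1\cdots s_n$. (The deleted positions are the ``patches'' of \cite{Ma1}.) Each nonzero component of its differential is a dot on a single strand, with sign $(-1)^j$, where $j$ is the number of deleted letters to the left of the dot.

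Given braid words $\omega,\omega'$, choose any double leaves basis in each summand $\Hom(B_\ux,B_\uy)$ of the complex $\Hom^\bullet(F_\omega,F_{\omega'})$. A basis element $D$ is labelled by a subexpression of $\ux$ and a subexpression of $\uy$. Insert zeros at the deleted positions of the first to get $e\in\{0,1\}^n$, and put
\[
p_k(D)=s_1^{e_1}\cdots s_k^{e_k}\in W\qquad(0\le k\le n).
\]
Define $p'_l(D)$ in the same way from $\omega'$ and the second subexpression.

The main theorem of \cite{Ma1} is the following.

\begin{mainthm}[Path monotonicity]\label{A}
If a basis element $D'$ occurs in $d(D)$ with nonzero coefficient, then $p_k(D')\le p_k(D)$ and $p'_l(D')\le p'_l(D)$ for all $k$ and $l$.
\end{mainthm}

That paper goes on to recover the basic properties of Rouquier complexes. Write $H(X,Y)$ for the total cohomology of $\Hom^\bullet(X,Y)$, and $\simeq$ for homotopy equivalence.

\begin{mainthm}\label{B}
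Let $\uv,\uw$ be reduced words.
\begin{enumerate}
\item[(a)] \emph{(Rouquier's formula)} As a complex of graded left $R$-modules, $\Hom^\bullet(F_\uv,E_\uw)$ is homotopy equivalent to $R[0]$ if $v=w$, and to $0$ otherwise.
\item[(b)] \emph{(Braid relations)} If $v=w$, then $F_\uv\simeq F_\uw$ and $E_\uv\simeq E_\uw$.
\item[(c)] \emph{(Inverses)} $E_sF_s\simeq\one\simeq F_sE_s$ for all $s\in S$.
\item[(d)] \emph{(Canonicity)} If $\omega,\omega'$ represent the same braid, then $H(F_\omega,F_{\omega'})\cong R$. There are distinguished homotopy classes of equivalences $F_\omega\to F_{\omega'}$, one for each such pair, which include the identities and are closed under composition and tensor product.
\end{enumerate}
\end{mainthm}

\subsection*{Previous proofs}
The only proof of Theorem~\ref{A} that I know is Maltoni's. It passes to the localized category \cite{EW,EW2} and extends the triangularity of localized double leaves \cite[\S6.3]{EW} to diagrams with patches. It then computes the localized differential in three cases and ends with a maximality argument. The sequel \cite{Ma2} builds a spectral sequence from the resulting filtration. Elias and Qi \cite[\S5.5]{EQ} study spans of light leaves for a related, lexicographic order.

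For Soergel bimodules, parts (b)--(d) of Theorem~\ref{B} are due to Rouquier \cite{Ro1}, who conjectured (a) in \cite{Ro2}. Libedinsky and Williamson \cite{LW} proved (a) using support filtrations and $\Delta$-exact complexes; they note that its degree zero part follows from light leaves. Makisumi \cite{Mak} gave a proof using moment graphs. Gorsky, Hogancamp, Mellit and Nakagane \cite[Appendix~A]{GHMN} give a short inductive argument for the vanishing in (a), which presupposes (b) and (c).

In the generality of $\cH$, Achar, Riche and Vay \cite{ARV} obtain (a)--(c) by constructing a recollement formalism and computing convolutions of its standard and costandard objects. Maltoni \cite{Ma1} deduces (a) and (b) from Theorem~\ref{A} by refining the path filtration and identifying its subquotients. He proves (c) with an explicit homotopy.

\subsection*{What is new}
The theorems are known. The contribution is two short arguments, which are independent of each other.

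For Theorem~\ref{A} we treat one inequality $p_k\le w$ at a time. Lemma~\ref{cut} identifies the span of the double leaves that satisfy it with the span of all morphisms that factor in a certain way. The differential visibly preserves such factorizations. No localization, triangularity statement or case analysis is needed.

For Theorem~\ref{B}, Lemma~\ref{key} computes $H(B_\ux,E_\uw)$ with one long exact sequence per letter of $\uw$. It does not assume the braid relations, and it uses no support filtration, recollement or order on subexpressions. The proofs of (a)--(c) then need no computation with two-colour relations or Jones--Wenzl morphisms.

The one substantial result we quote is the double leaves theorem. It is also an input to \cite{ARV} and \cite{Ma1}, and it is needed even to state Theorem~\ref{A}. Its published proof uses localization, and we do not claim to simplify that proof. We use only its statement, which involves neither complexes nor an order on the basis.

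\section{Background}\label{sec:background}

Everything recalled here about $\cH$ is from \cite[\S\S5--6]{EW}. The space $\Hom(X,Y)$ contains morphisms of all internal degrees, and we suppress grading shifts. It is a graded left $R$-module. Composition is $R$-bilinear, and $f\otimes g$ is $R$-linear in $f$. Chain maps have degree zero in both gradings.

\subsection*{Bending}
The object $B_s$ is a Frobenius algebra, with unit $\eta$, counit $\varepsilon$, product $\mu$ and coproduct $\Delta$. It is therefore self-dual via $\capm=\varepsilon\mu$ and $\cupm=\Delta\eta$. So bending the last strand,
\[
\tau\colon\Hom(X,YB_s)\xrightarrow{\ \sim\ }\Hom(XB_s,Y),\qquad
\tau(f)=(\id\otimes\capm)(f\otimes\id),
\]
is an $R$-linear isomorphism, natural in $X$ and $Y$.

\subsection*{Flipping}
Turning diagrams upside down is a contravariant $R$-linear involution $f\mapsto\overline f$. It fixes each $B_\ux$, preserves tensor products and exchanges $\varepsilon$ with $\eta$. Apply it to complexes by also negating degrees. It then sends $F_\omega$ to the Rouquier complex with all the exponents in $\omega$ negated; in particular $\overline{F_\ux}=E_\ux$. On morphism complexes it commutes with $d$ up to sign.

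\subsection*{Leaves}
A \emph{subexpression} of $\ux=s_1\cdots s_n$ is a sequence $e\in\{0,1\}^n$, and its \emph{product} is $\ux^e=s_1^{e_1}\cdots s_n^{e_n}$. If $\uw$ is reduced, then $\uw^e<w$ unless $e=(1,\dots,1)$.

A \emph{braid move} $B_\uv\to B_\uw$ is the composite of $2m$-valent vertices attached to a sequence of braid relations, possibly empty, between reduced words $\uv$ and $\uw$. It has degree zero, and one exists whenever $v=w$.

A \emph{light leaf}, or simply a \emph{leaf}, for $e$ is a morphism $B_\ux\to B_\uw$, with $\uw$ a reduced word for $\ux^e$, built by the following rules \cite{Li}, \cite[Construction~6.1]{EW}. The empty word has the leaf $\id_\one$. A leaf followed by a braid move is a leaf for the same subexpression. Finally, a leaf $L\colon B_\ux\to B_\uw$ for $e$ gives leaves for the two extensions of $e$ to $\ux s$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
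 & \text{leaf for }(e,0) & \text{leaf for }(e,1)\\ \hline
\text{if } ws>w & \text{(U0)}\quad L\otimes\varepsilon & \text{(U1)}\quad L\otimes\id\\
\text{if $\uw$ ends in $s$} & \text{(D0)}\quad(\id\otimes\mu)(L\otimes\id) & \text{(D1)}\quad\tau(L)
\end{array}
\]
Every $e$ has a leaf whose target is any prescribed reduced word for $\ux^e$. For a reduced word, the leaves for $(1,\dots,1)$ are the braid moves, including the identity.

\begin{DL}[{\cite[\S6.3]{EW}}]
Let $\ux,\uy$ be words. For each pair of subexpressions $(e,e')$ with $\ux^e=\uy^{e'}$, choose any leaves $L_e$ and $L'_{e'}$ with a common target. Then the \emph{double leaves} $\overline{L'_{e'}}\,L_e$ form a basis of the left $R$-module $\Hom(B_\ux,B_\uy)$.
\end{DL}

\section{Proof of Theorem~\ref{A}}

We start with the standard cellularity property of double leaves \cite[\S6]{EW}, and include its proof.

\begin{lemma}\label{cell}
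Let $\ua,\ub$ be words. Fix a reduced word for each element of $W$. Fix leaves $L_e$ and $L'_{e'}$ for all subexpressions $e$ of $\ua$ and $e'$ of $\ub$, with the fixed words as targets. If $\uv$ is any reduced word and $\phi\colon B_\ua\to B_\ub$ factors through $B_\uv$, then $\phi$ is a linear combination of the $\overline{L'_{e'}}\,L_e$ with $\ua^e=\ub^{e'}\le v$.
\end{lemma}

\begin{proof}
Induct on $\ell(v)$. Expanding the factor $B_\ua\to B_\uv$ in double leaves, we reduce to the case $\phi=gL_e$, where $L_e\colon B_\ua\to B_\uu$ and $u\le v$. Now expand $g\colon B_\uu\to B_\ub$ in double leaves $\overline{L'_{e'}}\,K_h$, where $h$ runs over subexpressions of $\uu$ and we choose $K_{(1,\dots,1)}=\id$. The terms with $h=(1,\dots,1)$ contribute multiples of $\overline{L'_{e'}}\,L_e$ to $\phi$, as required. The other terms factor through reduced words for elements $\uu^h<u$, so the induction hypothesis applies to them.
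\end{proof}

Now cut a source word into two parts, $\ux=\ua\,\uc$. For $w\in W$, let $I_w\subseteq\Hom(B_\ua B_\uc,B_\uy)$ be the span of all composites
\begin{equation}\label{factor}
B_\ua B_\uc\xrightarrow{\ f\otimes\id\ }B_\uv B_\uc\xrightarrow{\ g\ }B_\uy,
\end{equation}
where $\uv$ is a reduced word with $v\le w$, and $f,g$ are arbitrary. Write subexpressions of $\ux$ as $(e,h)$, with $e$ a subexpression of $\ua$ and $h$ one of $\uc$.

\begin{lemma}[Cut lemma]\label{cut}
In any double leaves basis of $\Hom(B_\ua B_\uc,B_\uy)$, the elements whose label $((e,h),e')$ satisfies $\ua^e\le w$ form a basis of $I_w$.
\end{lemma}

\begin{proof}
Let $N$ be the number of these elements. They lie in $I_w$: by construction, a leaf for $(e,h)$ factors through $L\otimes\id_{B_\uc}$ for some leaf $L$ for $e$.

Next, $I_w$ is generated by $N$ elements. To see this, let $\ub=\uy\,\uc^{\mathrm{rev}}$, where $\mathrm{rev}$ denotes reversal. Bending up the strands of $\uc$ gives an isomorphism
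\[
\Hom(B_\ua B_\uc,B_\uy)\cong\Hom(B_\ua,B_\ub).
\]
By naturality, the composites \eqref{factor} correspond exactly to the morphisms that factor through $B_\uv$. By Lemma~\ref{cell}, the image of $I_w$ therefore has a generating set indexed by the pairs of subexpressions of $\ua$ and $\ub$ with a common product $\le w$. There are $N$ such pairs, because
\[
\ua^e\,\uc^h=\uy^{e'}\quad\Longleftrightarrow\quad \ua^e=\ub^{(e',\,h^{\mathrm{rev}})}.
\]

If an element of $I_w$ had a nonzero coefficient on any other basis element, then $I_w$ would contain $N+1$ linearly independent elements. This is impossible in a module with $N$ generators over the domain $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $k$ and put $w=p_k(D)$. Write each summand of $F_\omega$ as $B_\ua B_\uc$, where $\ua$ consists of the undeleted letters in positions $\le k$. Let $\mathcal I$ be the direct sum of the modules $I_w$ over all summands of $\Hom^\bullet(F_\omega,F_{\omega'})$. By Lemma~\ref{cut}, $\mathcal I$ is the span of the basis elements $D'$ with $p_k(D')\le w$. In particular $D\in\mathcal I$.

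The differential of a morphism is a signed sum of its composites with single dots. A dot on the source lies on one side of the cut, so it has the form $\alpha\otimes\kappa$ with respect to the cut. For any such morphism, and any morphism $\psi$ on the target side,
\[
\psi\circ g\circ(f\otimes\id)\circ(\alpha\otimes\kappa)
=\bigl(\psi\, g\,(\id\otimes\kappa)\bigr)\circ(f\alpha\otimes\id),
\]
which is again of the form \eqref{factor}. Hence $d(\mathcal I)\subseteq\mathcal I$, and this is the inequality for $p_k$.

The flip takes a double leaves basis to a double leaves basis, exchanges $p$ with $p'$, and commutes with $d$ up to sign. The inequalities for $p'_l$ follow.
\end{proof}

\section{Proof of Theorem~\ref{B}}

The complex $E_\uw$ lies in degrees $\le0$, and its degree zero term is $B_\uw$. So every morphism $L\colon B_\ux\to B_\uw$ has a class $[L]\in H^0(B_\ux,E_\uw)$.

\begin{lemma}\label{key}
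Let $\uw$ be a reduced word and $\ux$ any word. For each $e$ with $\ux^e=w$, choose any leaf $L_e\colon B_\ux\to B_\uw$. Then the classes $[L_e]$ form a basis of the total cohomology $H(B_\ux,E_\uw)$.
\end{lemma}

\begin{proof}
Induct on $\ell(w)$, for all $\ux$ and all choices of leaves at once. If $\uw$ is empty, this is the double leaves theorem for $\Hom(B_\ux,\one)$.

Otherwise write $\uw=\uz s$ and $X=B_\ux$. The termwise split sequence $0\to E_\uz B_s\to E_\uw\to E_\uz[1]\to0$ gives a long exact sequence
\[
\cdots\to H^i(X,E_\uz)\xrightarrow{\ \delta\ }H^i(X,E_\uz B_s)\to H^i(X,E_\uw)\to H^{i+1}(X,E_\uz)\to\cdots,
\]
with $\delta[M]=[M\otimes\eta]$ in degree zero. Choose a leaf $M_h\colon X\to B_\uz$ for each $h$ with $\ux^h=z$. By induction, the $[M_h]$ form a basis of $H(X,E_\uz)$.

The subexpressions of $\ux s$ with product $z$ are the $(h,0)$ and the $(e,1)$. By (U0) and (D1),
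\[
M_h\otimes\varepsilon=\tau(M_h\otimes\eta)\qquad\text{and}\qquad\tau(L_e)
\]
are leaves for them. By induction, their classes form a basis of $H(XB_s,E_\uz)$. Applying $\tau^{-1}$, we see that the classes $\delta[M_h]$ and $[L_e]$ together form a basis of $H(X,E_\uz B_s)$. So $\delta$ is injective, and its cokernel $H(X,E_\uw)$ has basis $[L_e]$.
\end{proof}

A word with fewer than $\ell(w)$ letters has no subexpression with product $w$. Filtering a complex by its terms, we obtain
\begin{equation}\label{short}
H(C,E_\uw)=0\quad\text{if $C$ is a bounded complex of sums of $B_\ux$ with $\ux$ shorter than $\uw$.}
\end{equation}

\begin{proof}[Proof of \textup{(a)}]
The flip identifies $H(F_\uv,E_\uw)$ with $H(F_\uw,E_\uv)$, so to compute this module we may assume $\ell(v)\le\ell(w)$. Then \eqref{short} applies to the kernel of the projection $F_\uv\to B_\uv$, and so
\[
H(F_\uv,E_\uw)\cong H(B_\uv,E_\uw).
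\]
By Lemma~\ref{key}, this is zero if $v\ne w$, and is free on the class of a braid move if $v=w$. Finally, a bounded complex of graded free modules with graded free cohomology is homotopy equivalent to its cohomology.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Let $v=w$. Restriction to the subcomplex $B_\uv\subseteq E_\uv$ is a surjection
\[
\Hom^\bullet(E_\uv,E_\uw)\longrightarrow\Hom^\bullet(B_\uv,E_\uw),
\]
whose kernel is acyclic by \eqref{short}. It is therefore a quasi-isomorphism, and it is surjective on cocycles. So a braid move $\beta\colon B_\uv\to B_\uw$ extends to a chain map $\gamma\colon E_\uv\to E_\uw$, uniquely up to homotopy. Likewise a braid move $\beta'\colon B_\uw\to B_\uv$ extends to a chain map $\gamma'$.

Both $\beta'\beta$ and $\id$ are leaves for the subexpression $(1,\dots,1)$ of $\uv$. By Lemma~\ref{key}, each of them alone gives a basis of $H(B_\uv,E_\uv)$. Thus $[\beta'\beta]=\lambda[\id]$ for a unit $\lambda\in R^\times=\Bbbk^\times$. Since restriction $H(E_\uv,E_\uv)\to H(B_\uv,E_\uv)$ is an isomorphism, $\gamma'\gamma$ is homotopic to $\lambda\,\id$. The same argument applies to $\gamma\gamma'$. Hence $E_\uv\simeq E_\uw$, and flipping gives $F_\uv\simeq F_\uw$.
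\end{proof}

\begin{proof}[Proof of \textup{(c)}]
We argue as in Lemma~\ref{key}, with the other two rules. Let $X=B_\ux$. Choose leaves $M_h\colon X\to\one$ and $L_e\colon X\to B_s$ for the subexpressions with products $1$ and $s$, respectively. By (U1), (D0) and the Frobenius relations,
\[
M_h\otimes\id=\tau(\cupm\circ M_h)\qquad\text{and}\qquad\mu(L_e\otimes\id)=\tau(\Delta L_e)
\]
are leaves for the subexpressions $(h,1)$ and $(e,0)$ of $\ux s$. These are all its subexpressions with product $s$. By Lemma~\ref{key}, the classes $[\cupm\circ M_h]$ and $[\Delta L_e]$ form a basis of $H(X,E_sB_s)$, and the $[L_e]$ form a basis of $H(X,E_s)$.

The termwise split sequence $0\to E_s[-1]\to E_sF_s\to E_sB_s\to0$ has connecting map
\[
\id\otimes\varepsilon\colon H(X,E_sB_s)\to H(X,E_s),\qquad
[\Delta L_e]\mapsto[L_e],\quad[\cupm\circ M_h]\mapsto[\eta M_h]=0.
\]
This map is surjective, so $H(X,E_sF_s)$ is its kernel, which has basis $[\cupm\circ M_h]$.

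Now $c=(\cupm,-\id)\colon\one\to B_sB_s\oplus\one=(E_sF_s)^0$ is a chain map, because $(\id\otimes\varepsilon)\,\cupm=\eta$. It sends the basis $M_h$ of $H(X,\one)$ to the basis just found. So its cone $C$ satisfies $H(B_\ux,C)=0$ for every $\ux$. Filtering $C$ by its terms gives $H(C,C)=0$, so $C$ is contractible. Hence $E_sF_s\simeq\one$, and flipping gives $F_sE_s\simeq\one$.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
By (b) and (c) there is a homotopy equivalence $\gamma\colon F_\omega\to F_{\omega'}$. By (c), the functor $-\otimes F_\omega$ is an $R$-linear autoequivalence of the homotopy category. Thus
\[
H(F_\omega,F_{\omega'})\cong H(F_\omega,F_\omega)\cong H(\one,\one)=R,
\]
and the homotopy classes of chain maps $F_\omega\to F_{\omega'}$ form the free module $\Bbbk\gamma$.

We normalize $\gamma$ as Elias does in \cite[\S4.2]{El}. There is a monoidal functor $\chi$ from $\cH$ to graded $\Bbbk$-modules that kills every $B_s$ and sends a polynomial to its constant term. Indeed, a defining relation with nonempty boundary becomes $0=0$. The remaining ones are the ring relations of $R$ and $\varepsilon\eta=\alpha_s$, and $\chi$ respects these.

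The complex $\chi(F_\omega)$ is a single copy of $\Bbbk$, in a bidegree determined by the exponent sum of $\omega$. So $\chi(\gamma)$ is a scalar that depends only on the homotopy class of $\gamma$. It is a unit because $\gamma$ is an equivalence. Hence exactly one class $F_\omega\to F_{\omega'}$ has $\chi=1$, and this class is an equivalence. The condition $\chi=1$ holds for identities and is preserved by composition and tensor product.
\end{proof}

\begin{remark}
Two refinements in \cite{Ma1} also follow. By \eqref{short}, a morphism to $B_\uw$ that factors through a shorter word has class zero in $H(-,E_\uw)$. Modulo such morphisms, the polynomial sliding relation gives $\id_{B_\uw}\otimes r\equiv w(r)\,\id_{B_\uw}$. So the right action of $R$ on the cohomology in (a) is twisted by $w$. Modulo the same morphisms, two opposite $2m$-valent vertices compose to the identity \cite[Claim~7.1]{EW}. For these we therefore have $\lambda=1$ in the proof of (b), and their extensions are mutually inverse up to homotopy.
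\end{remark}

\begin{thebibliography}{GHMN}

\bibitem[ARV]{ARV} P.~N. Achar, S.~Riche and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020); arXiv:1802.07651.

\bibitem[El]{El} B.~Elias, \emph{Gaitsgory's central sheaves via the diagrammatic Hecke category}, arXiv:1811.06188.

\bibitem[EQ]{EQ} B.~Elias and Y.~Qi, \emph{Actions of $\mathfrak{sl}_2$ on algebras appearing in categorification}, arXiv:2103.00048.

\bibitem[EW]{EW} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[EW2]{EW2} B.~Elias and G.~Williamson, \emph{Localized calculus for the Hecke category}, arXiv:2011.05432.

\bibitem[GHMN]{GHMN} E.~Gorsky, M.~Hogancamp, A.~Mellit and K.~Nakagane, \emph{Serre duality for Khovanov--Rozansky homology}, Selecta Math. \textbf{25} (2019); arXiv:1902.08281.

\bibitem[Li]{Li} N.~Libedinsky, \emph{Sur la cat\'egorie des bimodules de Soergel}, J. Algebra \textbf{320} (2008), 2675--2694.

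\bibitem[LW]{LW} N.~Libedinsky and G.~Williamson, \emph{Standard objects in 2-braid groups}, Proc. London Math. Soc. \textbf{109} (2014); arXiv:1205.4206.

\bibitem[Mak]{Mak} S.~Makisumi, \emph{Mixed modular perverse sheaves on moment graphs}, preprint, 2017.

\bibitem[Ma1]{Ma1} L.~Maltoni, \emph{Soergel calculus with patches}, arXiv:2201.03347.

\bibitem[Ma2]{Ma2} L.~Maltoni, \emph{A spectral sequence for Rouquier complexes}, arXiv:2611.39512.

\bibitem[Ro1]{Ro1} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem[Ro2]{Ro2} R.~Rouquier, \emph{Derived equivalences and finite dimensional algebras}, Proceedings of the International Congress of Mathematicians (Madrid, 2006), vol.~II, 191--221.

\end{thebibliography}

\end{document}
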